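\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{deff}[thm]{Definition}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathcal A}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}

\title[Stationary asymptotics for SRBM in the octant]{Asymptotics of the stationary distribution for reflected Brownian motion in the octant: spirals, anomalous exponents and oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the quarter plane, the stationary tails of a reflected Brownian motion are always asymptotic to a power times an exponential, and only four powers occur. We prove that this fails in dimension three. For parameters $(\Sigma,\mu,R)$ satisfying explicit ``spiral'' conditions, we find the exact asymptotics of the stationary density in every interior direction of $\R_+^3$, and of the marginal tails. On an open set of parameters the exponential is multiplied by $r^\kappa P(\log r)$, and there is a full expansion. The exponent $\kappa$ is explicit and takes a continuum of values, and $P$ is a positive periodic function which can be non-constant. At resonant parameters the prefactor is $\exp((C+o(1))\log^2r)$. The proofs extend the analytic approach of Malyshev, Fayolle and Iasnogorodski to a kernel equation in three variables.
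\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Context}

The stationary distribution of a semimartingale reflected Brownian motion (SRBM) in the quarter plane is well understood. Dai and Miyazawa \cite{DM} proved that for every direction $c\in\R_+^2$
\begin{equation}\label{classical}
\mathbf P(\ip cZ>r)\sim C\,r^\kappa e^{-\alpha r},
\end{equation}
with $\kappa\in\{-\frac32,-\frac12,0,1\}$. Franceschi and Kourkova \cite{FK} expanded the density along interior directions, using the analytic approach created for random walks in \cite{Mal,FIM}. Their main term comes from a saddle-point or from a pole, and has the same form. The Laplace transform was later computed in \cite{FR}. We refer to \cite{Fsurvey} for a recent survey.

Much less is known in dimension three. Stability is characterized in \cite{EBY,BDH}. Logarithmic asymptotics are proved for special reflection matrices in \cite{Maj,DR}, and decay rates are the subject of conjectures in \cite{MK}. A feature of the octant is that paths can wind around its boundary. This happens for fluid paths \cite{BE,BDH}, and Liang and Hasenbein \cite{LH} showed that a spiral with infinitely many pieces can solve the variational problem of large deviations. Spiralling rare events in a polling system are studied in \cite{FM}. We know of no exact asymptotics for an SRBM in this situation, apart from models whose stationary law is explicit.

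In this article we obtain such asymptotics, and they are of a new kind. For example, for
\begin{equation}\label{example}
\Sigma=\mathrm{Id},\qquad \mu=-(1,1,1),\qquad
R=\begin{pmatrix}1&1&0\\0&1&1\\1&0&1\end{pmatrix},
\end{equation}
our results give
\begin{equation}\label{exampletail}
\mathbf P(Z_1>r)=\exp\Big(-\frac{2r}3+(1+o(1))\frac{\log^2r}{4\log2}\Big).
\end{equation}
Thus \eqref{classical} holds for no $\kappa$. We show that it also fails on an open set of parameters, because of oscillations.

\subsection{Reflected Brownian motion in the octant}

Let $\Sigma=(\sigma_{ij})$ be a positive definite $3\times3$ matrix and let $\mu\in\R^3$. Let $R=(r_{ij})=(R^1,R^2,R^3)$ be a P-matrix, which means that its principal minors are positive. We normalize it by $r_{ii}=1$. Recall that a P-matrix maps some positive vector to a positive vector. Indices are taken modulo $3$, $(e_i)$ is the canonical basis, $F_i=\{x\in\R_+^3:x_i=0\}$, and inequalities between vectors are componentwise.

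The SRBM with parameters $(\Sigma,\mu,R)$ is the process
\[
Z(t)=Z(0)+W(t)+\mu t+RL(t)\in\R_+^3 .
\]
Here $W$ is a Brownian motion with covariance $\Sigma$. The process $L_i$ starts from $0$, is continuous and non-decreasing, and increases only when $Z\in F_i$. We use two known facts, valid in any dimension.
\begin{itemize}
\item[(F1)] The pair $(Z,L)$ exists and is unique in law, and $Z$ is a Feller strong Markov process \cite{TW}.
\item[(F2)] $\sup_{t\le1}(|Z(t)-Z(0)|+|L(t)|)\le C\sup_{t\le1}|W(t)+\mu t|$, where $C$ depends only on $R$ \cite{BE,Wil}.
\end{itemize}

\subsection{Functional equation for the stationary distribution}

Put $\A=\frac12\sum\sigma_{ij}\partial_i\partial_j+\ip\mu\nabla$ and $D_i=\ip{R^i}\nabla$. By \cite{HW,DH}, a stationary distribution $\Pi$, if it exists, is unique and equivalent to Lebesgue measure. Moreover the measures $\nu_i=\mathbf E_\Pi\int_0^1\delta_{Z(t)}\dd L_i(t)$ on $F_i$ are finite, and
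\begin{equation}\label{bar}
\int\A f\dd\Pi+\sum_i\int D_if\dd\nu_i=0,\qquad f\in C_b^2(\R_+^3).
\end{equation}
We write $\pi(x)$ for the density of $\Pi$, and $Z$ also for a random vector of law $\Pi$. Let
\[
\ph(\theta)=\int e^{\ip\theta x}\dd\Pi,\quad \ph_i(\theta)=\int e^{\ip\theta x}\dd\nu_i,\quad
\psi(\theta)=\tfrac12\ip\theta{\Sigma\theta}+\ip\mu\theta,\quad \gamma_i(\theta)=\ip{R^i}\theta .
\]
The function $\ph_i$ does not depend on $\theta_i$, and we omit this variable. Wherever the four integrals converge absolutely, \eqref{bar} gives
\begin{equation}\label{main}
\psi(\theta)\ph(\theta)+\gamma_1(\theta)\ph_1(\theta_2,\theta_3)+\gamma_2(\theta)\ph_2(\theta_1,\theta_3)+\gamma_3(\theta)\ph_3(\theta_1,\theta_2)=0 .
\end{equation}

\subsection{Results}

With a vector $\tau\in\R^3$ we associate
\[
s_i=\gamma_i(\tau),\qquad p^i=\tau-s_ie_i,\qquad u^i=\nabla\psi(p^i),\qquad v^i=u^i-u^i_iR^i .
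\]
Thus $\gamma_i(p^i)=0$ and $v^i_i=0$. The vector $v^i$ is the velocity along $F_i$ of a path pushed against this face by the drift $u^i$.

\begin{deff}\label{def}
The parameters $(\Sigma,\mu,R)$ are \emph{spiral} if there is $\tau>0$ such that, for $i=1,2,3$,
\[
\psi(p^i)=0,\qquad \psi(\tau)<0,\qquad s_i>0,\qquad v^i_{i+1}<0,\qquad \gamma_{i+1}(p^i)\le0 .
\]
Let $m$ be the number of indices with $\gamma_{i+1}(p^i)=0$. The parameters are \emph{resonant} if $m\ge1$.
\end{deff}

These are three quadratic equations for $\tau$ together with sign conditions. Spirals of the opposite orientation are obtained by exchanging two coordinates.

\begin{prop}\label{examples}
The non-resonant spiral parameters form an open set. Moreover:
\begin{itemize}
\item[(i)] Let $0<\rho<2$ and $b\ge1$. The parameters
\[
\mathfrak d_{\rho,b}:\qquad\Sigma=\mathrm{Id},\quad\mu=-(1,1,1),\quad
R=\begin{pmatrix}1&b&\rho-b\\ \rho-b&1&b\\ b&\rho-b&1\end{pmatrix}
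\]
are spiral, with $\tau_k=2(2-\rho)/(2+\rho^2)$. One has $m=3$ if $b=1$, and $m=0$ if $b>1$.
\item[(ii)] Put $\bar v^i=\mu-\mu_iR^i$ and $\bar\lambda=\prod_i\bar v^i_{i+2}/|\bar v^i_{i+1}|$. Take any parameters with $\mu<0$, $\bar v^i_{i+1}<0<\bar v^i_{i+2}$ and $\bar\lambda=1$. All sufficiently close parameters with $\bar\lambda<1$ are spiral and non-resonant.
\end{itemize}
\end{prop}

The models in (i) belong to the rotationally symmetric family of \cite{LH}. In (ii), $\bar\lambda<1$ is the stability condition of \cite{EBY,BDH} for spiralling fluid paths, and $\Sigma$ is arbitrary.

From now on the parameters are spiral. Set
\[
\lambda_i=v^i_{i+2}/|v^i_{i+1}|,\qquad \lambda=\lambda_1\lambda_2\lambda_3,\qquad \Lambda=\log\lambda .
\]
We shall see that $\lambda_i>0$ and $\lambda>1$. Let $q^i=\tau+d_ie_i$, where $d_i>0$ is determined by $\psi(q^i)=0$. Let $\ell_i$ be the linear form which equals $1$ at $e_{i+1}$ and vanishes at $v^i$ and at $\nabla\psi(q^i)$.

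The following picture explains these quantities, although the proofs do not use it. A path crosses $F_1,F_2,F_3,F_1,\dots$ with velocities $v^i$, and is dilated by $\lambda$ at each turn. To reach $x$ it leaves an axis for the last time at $\ell_i(x)e_{i+1}$, follows $F_i$, and then enters the interior with velocity $\nabla\psi(q^i)$.

\begin{thm}\label{thmmain}
For spiral parameters the stationary distribution exists, and there are positive functions $a_1,a_2,a_3$ with the following properties.
\begin{itemize}
\item[(1)] \emph{Density.} Let $x^0>0$, and let $\mathcal I$ be the set of indices $i$ minimizing $\ip{q^i}{x^0}$. Uniformly as $x\to\infty$ in a conic neighborhood of $x^0$,
\begin{equation}\label{density}
\pi(x)\sim\sum_{i\in\mathcal I}C_i\,a_{i+1}(\ell_i(x))\,e^{-\ip{q^i}x},
\end{equation}
where the constants $C_i>0$ do not depend on $x^0$.
\item[(2)] \emph{Tails.} Let $c\in\R_+^3$, and suppose that $k$ is the only index maximizing $c_k/\tau_k$. For some $C(c)>0$,
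\[
\mathbf P(\ip cZ>r)\sim C(c)\,a_k(r/c_k)\,e^{-r\tau_k/c_k},\qquad r\to\infty .
\]
\item[(3)] \emph{Non-resonant case.} If $m=0$, then
\begin{equation}\label{kappa}
a_k(r)=r^\kappa P_k(\log r),\qquad \kappa=\frac1\Lambda\log\frac{A_1A_2A_3}{B_1B_2B_3}-1,
\end{equation}
where $A_k,B_k$ are given in \eqref{AB} in terms of the double sine function. Each prefactor in \eqref{density} extends to a full asymptotic series $\sum_{l\ge0}\ell_i^{\kappa-l}P_{i,l}(\log\ell_i,x/|x|)$, with $P_{i,l}$ of period $\Lambda$ in its first variable.
\item[(4)] \emph{Resonant case.} If $m\ge1$, then for some real $\kappa_k$
\[
a_k(r)=w^{-1/2}\exp\Big(\frac{m}{2\Lambda}w^2+\kappa_kw\Big)P_k(w),\qquad\text{where } we^w=\frac{\Lambda r}m .
\]
\end{itemize}
In both cases $P_k$ is real analytic, strictly positive and $\Lambda$-periodic.
\end{thm}

The model \eqref{example} is $\mathfrak d_{1,1}$. It has $\tau_k=\frac23$, $v^1=(0,-\frac13,\frac43)$, $\lambda=64$ and $m=3$, which gives \eqref{exampletail}. The next theorem shows that in (3) both the exponent and the periodic function are non-trivial.

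\begin{thm}\label{thmosc}
Let $0<\rho<2$. Along the family $\mathfrak d_{\rho,b}$, $b>1$, the exponent $\kappa$ takes every sufficiently large real value. Every neighborhood of $\mathfrak d_{\rho,1}$ contains a non-empty open set of parameters $(\Sigma,\mu,R)$ for which $m=0$ and $P_3$ is not constant. For these parameters $\mathbf P(Z_3>r)$ is not asymptotic to any function $Cr^\kappa e^{-\alpha r}$.
\end{thm}

\subsection{Sketch of the approach. Organization of the paper}

Equation \eqref{main} involves three unknown functions of two variables, and we do not solve it. We determine their singular parts at $\tau$, which is the corner of the domain of convergence found in Section~\ref{sec:domain}.

In Section~\ref{sec:edge} we freeze $\theta_3$ near $\tau_3$. Then \eqref{main} becomes a quarter plane equation with the source term $\gamma_3\ph_3$. This term is regular at $\theta_3=\tau_3$, because $\ph_3$ does not depend on $\theta_3$. It follows that the singular parts of $\ph_1$ and $\ph_2$ are explicit multiples of a single function $g_3$ of one variable. The planar tools used here are known: the parametrization and the continuation by automorphisms of \cite{FK}, the conformal gluing of \cite{BF,FR,Fgreen}, and the factorization that Malyuzhinets \cite{Mz} introduced for diffraction by a wedge.

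In Section~\ref{sec:turn} each face gives a relation between the functions $g_k$ of its two edges. One turn around the octant yields a closed equation of the form $N(z)g(z)=g(f(z))+h(z)$. Iterative equations are a classical source of periodic and log-squared terms; see Odlyzko \cite{Od} and de Bruijn \cite{dB}, whose methods of inversion we adapt. Section~\ref{sec:tails} derives the tails and the positivity of $P_k$. Section~\ref{sec:density} treats the density and proves Theorem~\ref{thmosc}.

The letters $C,c_0,\ep,\delta$ denote positive constants which may change from one statement to the next.

\section{Domain of convergence of the Laplace transforms}\label{sec:domain}

\subsection{Geometry of spiral parameters}

\begin{lem}\label{geom}
For each $i$ we have $u^i_i<0$, $\lambda_i>\tau_{i+1}/\tau_{i+2}$ and $\gamma_i(p^{i+1})>0$. In particular $v^i_{i+2}>0$ and $\lambda>1$.
\end{lem}

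\begin{proof}
By convexity $0>\psi(\tau)\ge s_iu^i_i$. Next,
$\ip{v^i}\tau=\ip{v^i}{p^i}=\ip{u^i}{p^i}=\frac12\ip{p^i}{\Sigma p^i}>0$, which is the second inequality. Finally,
\[
0<-s_{i+1}v^i_{i+1}=\ip{v^i}{p^{i+1}-p^i}=\ip{u^i}{p^{i+1}-p^i}+|u^i_i|\gamma_i(p^{i+1}),
\]
and the first term on the right is negative by convexity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{examples}]
The gradient of $\tau\mapsto\psi(p^i)$ is $v^i$, and $\det(v^1,v^2,v^3)=(\lambda-1)\prod|v^i_{i+1}|\neq0$. By the implicit function theorem $\tau$ persists, and varies continuously, under a change of parameters. This proves openness.

(i) Let $t=2(2-\rho)/(2+\rho^2)\in(0,2)$ and $\tau=(t,t,t)$. Then $s_1=(1+\rho)t$, $p^1=(-\rho t,t,t)$, $\psi(p^1)=0$ and $\psi(\tau)=\frac32t(t-2)<0$. Also $\gamma_2(p^1)=(1-b)s_1$, and
\[
v^1_2=t-1+(\rho-b)(1+\rho t)\le t-1+(\rho-1)(1+\rho t)=-\frac{\rho(2-\rho)^2}{2+\rho^2}<0 .
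\]
The other indices follow by symmetry.

(ii) The function $\tau\mapsto\psi(p^i)$ is a strictly convex quadratic in $(\tau_{i+1},\tau_{i+2})$. It vanishes at $0$, with gradient $\bar v^i$. Near $0$ its zero set is therefore the graph of an increasing function $\tau_{i+1}\mapsto\tau_{i+2}$ with negative second derivative. The composition of the three functions has slope $1/\bar\lambda$ at $0$ and negative second derivative. For $\bar\lambda<1$ close to $1$ it has a small positive fixed point. This gives $\tau>0$ with $\psi(p^i)=0$ for all $i$.

As the parameters tend to the given ones, $\tau\to0$ and $v^i\to\bar v^i$. Moreover $\tau/|\tau|\to n>0$ with $\ip{\bar v^i}n=0$, that is $|\mu_i|\gamma_i(n)=-\ip\mu n$. The $\gamma_i(n)$ cannot all be non-positive, since $Ry>0$ for some $y>0$. Hence $\ip\mu n<0$ and $\gamma_i(n)>0$, so that eventually $\psi(\tau)<0$ and $s_i>0$. Lastly,
\[
\gamma_{i+1}(p^i)/|\tau|\to\gamma_{i+1}(n)-r_{i,i+1}\gamma_i(n)=\ip\mu n\,\bar v^{i+1}_i/(\mu_i\mu_{i+1})<0 .\qedhere
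\]
\end{proof}

\subsection{Exponential moments}

Fix $n>0$ with $\gamma_i(n)>0$ for all $i$. Let $t\neq1$ be close to $1$, and let $\varsigma=\pm1$ be the sign of $t-1$. For $0<\delta\ll\ep\ll|t-1|$ put
\[
\tilde\tau=t\tau+\varsigma\ep n,\qquad \tilde p^j=tp^j+\varsigma\ep n,\qquad \hat p^j=\tilde p^j-\delta e_{j-\varsigma},
\]
\[
V(x)=\sum_je^{\ip{\tilde p^j}x}+C\sum_je^{\ip{\hat p^j}x}+\mathbf 1_{\{t<1\}}e^{\ip{\tilde\tau}x-\delta(x_1+x_2+x_3)} .
\]

\begin{lem}\label{lyap}
For $C$ large, $\varsigma\A V\ge c_0V$ on $\R_+^3$, and $\varsigma D_iV\ge c_0e^{\ip{\tilde\tau}x}$ on $F_i$ outside a compact set.
\end{lem}

\begin{proof}
We have $\psi(tp^j)=\frac12t(t-1)\ip{p^j}{\Sigma p^j}$ and $\psi(\tau)<0$. So $\psi$ has sign $\varsigma$ at every exponent occurring in $V$, which proves the first claim.

By Definition~\ref{def} and Lemma~\ref{geom}, $\gamma_j$ and $\gamma_{j-\varsigma}$ have sign $\varsigma$ at $\tilde p^j$ and at $\hat p^j$. Consider $e^{-\ip{\tilde\tau}x}D_iV$ on $F_i$. The terms with $j=i$ and $j=i+\varsigma$ have sign $\varsigma$, and those with $j=i$ add up to
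\[
\gamma_i(\tilde p^i)+C\gamma_i(\hat p^i)e^{-\delta x_{i-\varsigma}} .
\]
Let $j=i-\varsigma$. The term of $\tilde p^j$ is $\gamma_i(\tilde p^j)e^{-ts_jx_j}$, and it is absorbed by the second summand above when $C$ is large. The term of $\hat p^j$ is a multiple of $e^{-ts_jx_{i-\varsigma}-\delta x_{i+\varsigma}}$. It tends to $0$ at infinity in $F_i$, and so does the contribution of the last term of $V$.
\end{proof}

\begin{prop}\label{domain}
The stationary distribution exists, and $\ph,\ph_1,\ph_2,\ph_3$ converge absolutely for $\Re\theta<\tau$. The three functions $\ph_i$ cannot all be continued holomorphically to a neighborhood of $\tau$.
\end{prop}

\begin{proof}
Take $t<1$, so that $V\to\infty$ at infinity. Let $\vartheta$ be smooth and non-decreasing, constant on a long interval $[0,M]$, and equal to the identity near infinity. Then $D_i\vartheta(V)\le0$ on $F_i$ and $\A\vartheta(V)\le C-c_0\vartheta(V)$. By It\^o's formula $\mathbf E_x\vartheta(V(Z(s)))$ is bounded in $s$. The Feller property and the Krylov--Bogolyubov theorem give a stationary distribution.

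Next apply \eqref{bar} to $\vartheta_l(V)$, where the $\vartheta_l$ are smooth, concave and eventually constant, with $0\le\vartheta_l'\uparrow1$. Since $\A\vartheta_l(V)\le\vartheta_l'(V)\A V$, monotone convergence gives
\begin{equation}\label{moments}
\int V\dd\Pi+\sum_i\int e^{\ip{\tilde\tau}x}\dd\nu_i\le C\sum_i\nu_i(F_i)<\infty .
\end{equation}
Letting $t\uparrow1$ proves the convergence.

Suppose that all $\ph_i$ continue holomorphically at $\tau$. Then so does $\ph$, by \eqref{main}. By Landau's theorem, the Laplace transform of a positive measure is singular at its abscissa of convergence. Applied on the line $\tau+\R(1,1,1)$, this shows that the four integrals converge near $\tau$.

Now take $t>1$ close to $1$. Let $\vartheta$ be smooth and convex, zero on a long interval $[0,M]$, with $\vartheta'=1$ near infinity. The function $\vartheta(V)$ and its first two derivatives are $O(V)$, so \eqref{bar} extends to it by a cutoff. But $D_i\vartheta(V)\ge0$ on $F_i$, and $\A\vartheta(V)\ge c_0\vartheta'(V)V$. The last function is non-negative, and positive on a non-empty open set. This contradicts \eqref{bar}.
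\end{proof}

\section{Riemann surface associated with an edge}\label{sec:edge}

We treat the edge $F_1\cap F_2$. The other two follow by cyclic permutation.

\subsection{Parametrization}

Let $\theta_3=t$ be a complex number close to $\tau_3$. Let $o(t)$ be the center of the conic $\psi(\cdot,\cdot,t)=0$, and put $\varrho(t)=\sqrt{-2\psi(o(t),t)}$. Since $\psi(\tau)<0$, the function $\varrho$ is holomorphic near $\tau_3$ and positive for real $t$. With $\beta=\arccos(-\sigma_{12}/\sqrt{\sigma_{11}\sigma_{22}})$, the conic is parametrized by
\[
\theta_1(\om)=o_1-\frac{\varrho\cos\om}{\sqrt{\sigma_{11}}\sin\beta},\qquad
\theta_2(\om)=o_2-\frac{\varrho\cos(\om-\beta)}{\sqrt{\sigma_{22}}\sin\beta},\qquad\om\in\mathbf C .
\]
The automorphism $\om\mapsto-\om$ preserves $\theta_1$, and $\om\mapsto2\beta-\om$ preserves $\theta_2$. On the conic
\begin{equation}\label{normal}
\partial_1\psi=\varrho\sqrt{\sigma_{11}}\sin(\om-\beta),\qquad\partial_2\psi=-\varrho\sqrt{\sigma_{22}}\sin\om,
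\end{equation}
and $(\theta_1',\theta_2')$ is a positive multiple of $(-\partial_2\psi,\partial_1\psi)$.

Let first $t=\tau_3$. The points $p^1$ and $p^2$ lie on the conic. Since $u^1_1,u^2_2<0$, they have parameters $\om_1\in(\beta-\pi,\beta)$ and $\om_2\in(0,\pi)$. We have $\theta_1(\om_1)<\tau_1=\theta_1(\om_2)$ and $\theta_2(\om_2)<\tau_2=\theta_2(\om_1)$. Hence
\begin{equation}\label{order}
-\om_2<\om_1<\om_2<2\beta-\om_1 .
\end{equation}
Put $I_1=(\om_1,2\beta-\om_1)$ and $I_2=(-\om_2,\om_2)$. Then $\theta_2<\tau_2$ on $I_1$, $\theta_1<\tau_1$ on $I_2$, and $I_1\cap I_2=(\om_1,\om_2)$.

The derivative of $\gamma_1$ at its zero $\om_1$ has the sign of $-v^1_2>0$. That of $\gamma_2$ at its zero $\om_2$ has the sign of $v^2_1>0$. We may therefore write
\begin{equation}\label{gammas}
\gamma_1=\varrho k_1\big(\cos(\om-\alpha_1)-\cos h_1\big),\qquad
-\gamma_2=\varrho k_2\big(\cos(\om-\alpha_2)-\cos h_2\big),
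\end{equation}
with $k_j>0$, $0<h_j<\pi$, $\om_1=\alpha_1-h_1$ and $\om_2=\alpha_2+h_2$. These formulas persist for $t$ near $\tau_3$, with the same $k_j,\alpha_j$ and with holomorphic $h_j(t)$. Let $\mathcal Z_j=\{\alpha_j+h_j,\ \alpha_j+2\pi-h_j\}$.

\begin{lem}\label{index}
For $t=\tau_3$ we have $\mathcal Z_1\cup\mathcal Z_2\subset[\om_2,\om_1+2\pi]$. The number $\Delta=\alpha_1-\alpha_2$ lies in $(0,\pi)$.
\end{lem}

\begin{proof}
We have $0<\om_2-\om_1<2\pi$. So $\gamma_1(p^2)>0$ gives $\om_2<\alpha_1+h_1$, and $\gamma_2(p^1)\le0$ gives $\om_1\ge\alpha_2-h_2$. This is the first claim.

On the real ellipse $\gamma_1$ is maximal at $\alpha_1$, and $-\gamma_2$ at $\alpha_2$. The normals \eqref{normal} at these points are thus positive multiples of $(1,r_{21})$ and of $-(r_{12},1)$. Hence $\sin(\alpha_1-\beta)>0$ and $\sin\alpha_2>0$. Taking the determinant of the two normals shows that $\sin\Delta$ has the sign of $1-r_{12}r_{21}>0$. As $|\alpha_1-\beta|<\pi$ and $|\alpha_2|<\pi$, we get $\alpha_1\in(\beta,\beta+\pi)$ and $\alpha_2\in(0,\pi)$. So $-\pi<\Delta<2\pi$, and finally $0<\Delta<\pi$.
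\end{proof}

\subsection{Solution of the homogeneous equation}

Let $S$ be the double sine function with periods $2\beta$ and $2\pi$:
\[
\log S(\pi+\beta+x)=\int_0^\infty\Big(\frac{\sinh xy}{2\sinh\beta y\,\sinh\pi y}-\frac{x}{2\pi\beta y}\Big)\frac{\mathrm dy}y,\qquad|\Re x|<\pi+\beta .
\]
Up to a change of variable it is the hyperbolic gamma function of \cite[Section III]{Ru}, and it has the following properties. It is meromorphic in $\mathbf C$. Its zeros and poles are real and lie outside $(0,2\pi+2\beta)$. It satisfies $S(x)=2\sin(x/2)S(x+2\beta)$. For $\Re x$ bounded and $|\Im x|\ge1$,
\[
\log|S(x)|=-(\Re x-\pi-\beta)|\Im x|/(4\beta)+O(1).
\]
Define
\[
U(\om)=\frac{\prod_{y\in\mathcal Z_1}S(y+\om)}{\prod_{y\in\mathcal Z_2}S(y+\om)},\qquad
X_1(\om)=k_2U(\om)U(2\beta-\om),\qquad X_2(\om)=k_1U(\om)U(-\om).
\]
Since $\prod_{y\in\mathcal Z_j}2\sin\frac{y-\om}2=2(\cos(\om-\alpha_j)-\cos h_j)$, the difference equation of $S$ gives
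\begin{equation}\label{hom}
\gamma_1X_1+\gamma_2X_2=0 .
\end{equation}
The sums of the elements of $\mathcal Z_1$ and of $\mathcal Z_2$ differ by $2\Delta$. So in vertical strips, uniformly in $t$,
\begin{equation}\label{growth}
|X_j(\om)|\asymp e^{-\Delta|\Im\om|/\beta},\qquad|\Im\om|\to\infty .
\end{equation}
For $t=\tau_3$, Lemma~\ref{index} shows that $U$ is holomorphic and positive on $(-\om_2,2\beta-\om_1)$. By \eqref{order}, $X_j$ is holomorphic and positive on $I_j$. By conjugation, $X_2$ is also positive on $\ii\R$, and $X_1$ on $\beta+\ii\R$. The constants in \eqref{kappa} are
\begin{equation}\label{AB}
A_3=\gamma_1(p^2)X_1(\om_2)>0,\qquad B_3=-\gamma_2(p^1)X_2(\om_1)\ge0\qquad(t=\tau_3),
\end{equation}
together with their analogues for the other two edges.

\subsection{Continuation of $\ph_1$ and $\ph_2$}

\begin{prop}\label{edge}
There is a function $g_3$, holomorphic in a half-disc $\{|z|<\ep,\ \Re z>0\}$ and real for real $z$, with the following property. For each real $\theta_1^*<\tau_1$ there are functions $X,H$, holomorphic near $(\theta_1^*,\tau_3)$, with $X(\theta_1^*,\tau_3)>0$ and
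\[
\ph_2(\theta_1,\theta_3)=X(\theta_1,\theta_3)\,g_3(\tau_3-\theta_3)+H(\theta_1,\theta_3),\qquad\Re\theta_3<\tau_3 .
\]
The same holds for $\ph_1$ near $(\theta_2^*,\tau_3)$, for each $\theta_2^*<\tau_2$, with the same $g_3$. The coefficient $X$ of $\ph_j$ is the function $X_j$, expressed in the variables $\theta$.
\end{prop}

\begin{proof}
Choose $x_0\in(\om_1,\om_2)\cap(0,\beta)$. Write $\om=x+\ii y$, and let $\Gamma$ be the curve
\[
\sin(x-\beta/2)\cosh y=\sin(x_0-\beta/2)
\]
in the strip $0\le x\le\beta$, oriented upwards. Let $\Omega_2$ and $\Omega_1$ be the parts of the strip to its left and to its right.

Along $\Gamma$, the difference of $\cos x\cosh y$ and $\cos(\beta-x)\cosh y$ is constant, and their sum increases with $|y|$. For $t=\tau_3$ it follows that $\Re\theta_1\le\theta_1(x_0)<\tau_1$ on $\overline\Omega_2$, and $\Re\theta_2\le\theta_2(x_0)<\tau_2$ on $\overline\Omega_1$. Up to a small error these bounds persist for complex $t$ near $\tau_3$, because $x\to\beta/2<\pi/2$ at the ends of $\Gamma$. For such $t$ the function $X_j$ has no zero or pole on $\overline\Omega_j$, and $\gamma_2$ has no zero on $\Gamma$.

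For $\Re t<\tau_3$ put $\Psi_j=\ph_j/X_j$. By \eqref{main} and \eqref{hom},
\begin{equation}\label{jump}
\Psi_2-\Psi_1=J,\qquad\text{where }J=-\frac{\gamma_3\,\ph_3(\theta_1(\om),\theta_2(\om))}{\gamma_2X_2}.
\end{equation}
This holds on $\Gamma$, and near each point of $I_1\cap I_2$ for $t$ close enough to $\tau_3$. At all these points $J$ is holomorphic for $t$ in a \emph{full} neighborhood of $\tau_3$.

The map $\zeta=\cos(\pi\om/\beta)$ folds each side of the strip onto a half-line. It sends $\Omega_2$ and $\Omega_1$ onto the two components of $\mathbf C\setminus\zeta(\Gamma)$. As $\Psi_2$ is even and $\Psi_1$ is symmetric about $\beta$, they are holomorphic functions of $\zeta$ in these components. The $\ph_j$ are bounded there. So by \eqref{growth} the functions $\Psi_j$, and $J$ on $\Gamma$, are $O(|\zeta|^{\Delta/\pi})$, where $\Delta/\pi<1$. Apply Cauchy's formula in each component and subtract. For $\zeta_j\in\zeta(\Omega_j)$ we obtain
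\begin{equation}\label{cauchy}
\Psi_2(\zeta_2)-\Psi_1(\zeta_1)=\frac1{2\pi\ii}\int_{\zeta(\Gamma)}J\,\Big(\frac1{\zeta-\zeta_2}-\frac1{\zeta-\zeta_1}\Big)\dd\zeta .
\end{equation}
The right-hand side is holomorphic in $(\zeta_1,\zeta_2,t)$ across $t=\tau_3$.

Let $g_3(\tau_3-t)$ be the value of $\Psi_2$ at $\om=0$. Say that $\Psi_j$ is \emph{good} at $\om$ if $\Psi_j-g_3(\tau_3-t)$ continues holomorphically to a neighborhood of $(\om,\tau_3)$. By \eqref{cauchy}, $\Psi_j$ is good on $\Omega_j$. By \eqref{jump}, at a point of $I_1\cap I_2$ both functions are good as soon as one of them is. Since $x_0$ may be varied, $\Psi_j$ is good on $I_j\cap[0,\beta]$.

Consider now the other points of $I_1\cup I_2$. A point $\om<0$ belongs to $I_2$, and $\Psi_2$ is good there if it is good at $-\om\in I_2$. A point $\om>\beta$ belongs to $I_1$, and $\Psi_1$ is good there if it is good at $2\beta-\om\in I_1$. Finitely many such reflections bring any point into $[0,\beta]$. Hence $\Psi_j$ is good on all of $I_j$.

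Every real $\theta_1^*<\tau_1$ equals $\theta_1(\om)$ for some $\om\in[0,\om_2)\cup\ii\R$, where $X_2>0$. Functions which are even in $\om$ are functions of $(\theta_1,t)$, holomorphically so at $\om=0$ as well. This proves the statement for $\ph_2$. The case of $\ph_1$ is symmetric.
\end{proof}

\section{Singularity of the Laplace transforms at $\tau$}\label{sec:turn}

\subsection{Crossing a face}

We use the coordinates $z_j=\tau_j-\theta_j$.

\begin{lem}\label{face}
There is a real analytic function $f_1$ near $0$, with $f_1(0)=0$, $f_1'(0)=\lambda_1$ and $f_1''(0)<0$, such that for small $z=(z_2,z_3)$ with $\Re z>0$
\begin{equation}\label{faceeq}
\ph_1=\frac{A(z)g_2(z_2)-B(z)g_3(z_3)+H(z)}{E(z)\,\big(z_3-f_1^{-1}(z_2)\big)} .
\end{equation}
Here $A,B,E,H$ are holomorphic at $0$, with $E(0)>0$, $A(0)=A_2$ and $B(0)=B_3$. If $B_3=0$, the function $z_3\mapsto B(f_1(z_3),z_3)$ has a positive derivative at $0$.
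\end{lem}

\begin{proof}
Since $u^1_1<0$, the quadric $\psi=0$ is near $p^1$ a graph $\theta_1=\Theta^-(\theta_2,\theta_3)$. On this graph $-\gamma_1\ph_1=\gamma_3\ph_3+\gamma_2\ph_2$. Since $p^1_1<\tau_1$, Proposition~\ref{edge} applies to $\ph_2$, and its analogue for the edge $F_3\cap F_1$ applies to $\ph_3$. This gives the numerator of \eqref{faceeq}.

On the graph, $-\gamma_1$ has gradient $(v^1_2,v^1_3)/|u^1_1|$ with respect to $z$ at $0$. Its zero set is thus a curve $z_2=f_1(z_3)$ with $f_1'(0)=\lambda_1$, which gives the denominator. This curve is the projection of an arc of the ellipse $\{\psi=\gamma_1=0\}$. The outer normal of the projected ellipse at $(\tau_2,\tau_3)$ is $(v^1_2,v^1_3)$, and $v^1_2<0$. Hence $\mathrm d^2\theta_2/\mathrm d\theta_3^2>0$ on the arc, that is $f_1''(0)<0$.

On the arc, $\gamma_2=\gamma_2-r_{12}\gamma_1=n_2\theta_2+n_3\theta_3$ with $n_2=1-r_{12}r_{21}>0$. If $B_3=0$, then $n_2\tau_2+n_3\tau_3=0$. The derivative of $-\gamma_2$ with respect to $z_3$ is then $n_2(\lambda_1-\tau_2/\tau_3)$, which is positive by Lemma~\ref{geom}.
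\end{proof}

The function $\ph_1$ is holomorphic for $\Re z>0$. So the numerator of \eqref{faceeq} vanishes on the zero set of the denominator:
\begin{equation}\label{step}
B\,g_3(z_3)=A\,g_2(f_1(z_3))+H,
\end{equation}
for small $z_3>0$, where $A,B,H$ are evaluated at $(f_1(z_3),z_3)$.

It follows that \emph{no $g_k$ continues holomorphically at $0$}. Indeed, if one of them did, then all three would, by \eqref{step} and its cyclic analogues. The numerator of \eqref{faceeq} would then be holomorphic and divisible by the denominator. So all $\ph_i$ would be holomorphic at $\tau$, contrary to Proposition~\ref{domain}.

\subsection{One turn around the octant}

Fix $k$ and write $g=g_k$. Composing the three relations \eqref{step} gives
\begin{equation}\label{turn}
N(z)g(z)=g(f(z))+h(z).
\end{equation}
The functions $N,f,h$ are holomorphic at $0$ and real for real $z$, with $f(0)=0$, $f'(0)=\lambda$ and $f''(0)<0$. Moreover $N(z)\sim z^m/T$ for some $T>0$, and $T=\prod A_j/B_j$ if $m=0$.

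By Koenigs' theorem there is a local coordinate $\xi$, with
\begin{equation}\label{koenigs}
z=\xi-\varpi\xi^2+O(\xi^3),
\end{equation}
in which $f$ is multiplication by $\lambda$. The series has real coefficients. Comparing second order terms gives $2\varpi(\lambda^2-\lambda)=-f''(0)$, so $\varpi>0$. Put $\chi=m/2+\Lambda^{-1}\log T$. For $m=0$ this is $\kappa+1$.

\begin{prop}\label{structure}
For some $\eta>0$, the function $g$ continues to $\{0<|z|<\ep,\ |\arg z|<\frac\pi2+2\eta\}$. There $g=M(\xi)G(\xi)+H(\xi)$, where $M,H$ are holomorphic at $0$, $M(0)=1$, and
\[
G(\xi)=\exp\Big(\frac m{2\Lambda}\log^2\xi\Big)\,\xi^{-\chi}\,Q(\log\xi)+C_0\,\xi^{-\chi}\log\xi .
\]
The function $Q$ is $\Lambda$-periodic and holomorphic in the strip $|\Im y|<\frac\pi2+3\eta$. The real constant $C_0$ is zero unless $m=0$ and $-\chi\in\{0,1,2,\dots\}$. If $m\ge1$, then $Q>0$ on $\R$.
\end{prop}

\begin{proof}
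We regard all functions as functions of $\xi$. Write $N=\xi^mN_0/T$ and put
\begin{equation}\label{M}
M(\xi)=\prod_{l\ge1}N_0(\lambda^{-l}\xi),
\end{equation}
so that $M(\lambda\xi)=N_0(\xi)M(\xi)$. By \eqref{turn}, $Y=g/M$ satisfies
\[
\xi^mY(\xi)=TY(\lambda\xi)+h^*(\xi),
\]
with $h^*=\sum h^*_n\xi^n$ holomorphic. If $m\ge1$, this equation has a solution holomorphic at $0$. Indeed the map $Y\mapsto T^{-1}[(\xi/\lambda)^mY(\xi/\lambda)-h^*(\xi/\lambda)]$ is a contraction for the supremum norm on a small disc. If $m=0$, a solution is $\sum h^*_n\xi^n/(1-T\lambda^n)$, where a term with $T\lambda^n=1$ is replaced by $-h^*_n\Lambda^{-1}\xi^n\log\xi$. The homogeneous equation is solved by $\exp(\frac m{2\Lambda}\log^2\xi)\xi^{-\chi}$. The quotient of any other solution by this one is invariant under $\xi\mapsto\lambda\xi$. This gives the formula, with $Q$ periodic.

Since $\varpi>0$, \eqref{koenigs} shows that $\Re z>0$ for all small $\xi\ne0$ with $\Re\xi\ge0$. So $Q$ is holomorphic in a neighborhood of a closed half-strip $\{\Re y\le-C,\ |\Im y|\le\frac\pi2\}$. By periodicity and compactness it is holomorphic in a wider strip. This continues $g$.

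Let $m\ge1$. Then $Q\not\equiv0$, because $g$ is singular at $0$. So $g$ is unbounded as $z\downarrow0$. By Proposition~\ref{edge}, a positive multiple of $g$ differs by a bounded function from a Laplace transform, which is positive and monotone in $z$. Hence $g\to+\infty$, which forces $Q>0$ on $\R$.
\end{proof}

\section{Contribution of the singularity to the asymptotics}\label{sec:tails}

\subsection{Integrals around the singular point}

Let $\mathcal H$ be a path from $\delta e^{-\ii(\pi/2+\eta)}$ to $\delta e^{\ii(\pi/2+\eta)}$ in the sector of Proposition~\ref{structure}. Let $K$ and $\phi$ be holomorphic near $0$, with $\phi(z)=z+O(z^2)$. For $\delta$ small put
\begin{equation}\label{I}
I(r)=\frac1{2\pi\ii}\int_{\mathcal H}g(z)K(z)e^{r\phi(z)}\dd z .
\end{equation}
All estimates below are uniform when $K$ and $\phi$ remain bounded on a fixed disc.

\begin{lem}\label{hankel}
\emph{(i)} If $m\ge1$, then $I(r)=(K(0)+o(1))a(r)$, where $a=a_k$ has the form stated in Theorem~\ref{thmmain}\,(4).

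\emph{(ii)} If $m=0$, there is a function $a(r)=a_k(r)=r^\kappa P(\log r)$, with $P\not\equiv0$ real analytic and $\Lambda$-periodic, such that for every $l$
\begin{equation}\label{watson}
I(r)=\sum_{0\le2j\le n,\ n-j<l}K_{jn}\,r^ja^{(n)}(r)+O(r^{\kappa-l}),\qquad K_{00}=K(0).
\end{equation}
If $\phi(z)=z$, then $K_{j,2j}=K(0)(-\varpi)^j/j!$. If $P$ is constant, so is $Q$.
\end{lem}

\begin{proof}
The holomorphic part of $g$ contributes $O(e^{-c_0r})$, since its path can be moved into $\Re z<0$. Small changes of the end points have the same effect. We may thus replace $I$ by
\[
\frac1{2\pi\ii}\int G(\xi)\tilde K(\xi)e^{r\xi+r\xi^2\tilde\phi(\xi)}\dd\xi .
\]
Here $\tilde K,\tilde\phi$ are holomorphic and $\tilde K(0)=K(0)$. The path consists of a circular arc around $0$ and of two short segments of the rays $\arg\xi=\pm(\frac\pi2+\eta)$. On these segments the exponent has real part at most $-c_0r|\xi|$.

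(i) Let $n=mw/\Lambda=re^{-w}$. Take the arc of radius $e^{-w}$ and put $\xi=e^{y-w}$. Then
\[
G(\xi)e^{r\xi}\dd\xi=e^{\frac m{2\Lambda}w^2+(\chi-1)w}\cdot e^{n(e^y-y)+\frac m{2\Lambda}y^2+(1-\chi)y}Q(y-w)\dd y .
\]
Leave the first factor aside. On the rays $0\le\Re y\le w$, so $\frac m{2\Lambda}(\Re y)^2\le\frac n2\Re y$, and the rays contribute $O(1)$. On the arc $y$ is purely imaginary, $\Re(e^y-y)=\cos|y|$, and $r\xi^2\to0$. By the saddle-point method at $y=0$, the arc contributes $(K(0)+o(1))Q(-w)e^n/\sqrt{2\pi n}$. This proves (i), with $\kappa_k=\chi-1+m/\Lambda$ and $P_k(w)=Q(-w)\sqrt{\Lambda/(2\pi m)}$.

(ii) Define $a(r)=\frac1{2\pi\ii}\int G(\xi)e^{r\xi}\dd\xi$, with the rays extended to infinity. Define $K_{jn}$ by $\tilde K(\xi)e^{r\xi^2\tilde\phi(\xi)}=\sum K_{jn}r^j\xi^n$. Take the arc of radius $1/r$, put $\xi=y/r$, and expand this function in powers of $1/r$. The remainder of order $l$ is $O(r^{-l}|y|^{2l}e^{\ep|y|})$, with $\ep$ as small as we please when $\delta$ is small. Also $G(y/r)=O(r^{\kappa+1}|y|^C\log r)$. Integrating gives \eqref{watson} with an extra factor $\log r$ in the remainder. This factor disappears if we expand one order further.

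Write $Q(y)=\sum_{n\in\Z}Q_ne^{2\pi\ii ny/\Lambda}$. Hankel's formula gives
\[
a(r)=C_0'\,r^\kappa+\sum_{n\in\Z}\frac{Q_n\,r^{\kappa-2\pi\ii n/\Lambda}}{\Gamma(\chi-2\pi\ii n/\Lambda)},
\]
where $C_0'$ is a non-zero multiple of $C_0$. So $a$ has the stated form. If $P$ is constant, then $Q_n=0$ for $n\ne0$. If $P\equiv0$, then in addition $C_0=0$, and $Q_0=0$ unless $-\chi\in\{0,1,\dots\}$. In that case $G$ would be a polynomial and $g$ would be holomorphic at $0$, which is false.
\end{proof}

\subsection{Absence of other singularities}

Let $\theta^0\in\R^3$, let $c\in\R_+^3$ with $c_3>0$, and let $t_0>0$. Assume that $\theta^*=\theta^0+t_0c$ satisfies
\begin{equation}\label{star}
\theta_1^*<\tau_1,\qquad\theta_2^*<\tau_2,\qquad\theta_3^*=\tau_3 .
\end{equation}

\begin{lem}\label{highfreq}
For each $\delta>0$ there is $\ep>0$ such that $t\mapsto\ph(\theta^0+tc)$ continues to a bounded holomorphic function on $\{|\Re t-t_0|<\ep,\ |\Im t|>\delta\}$.
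\end{lem}

\begin{proof}
Let $\tilde Z$ be the process on $\R_+^2\times\R$ obtained by suppressing the reflection on $F_3$. Its first two coordinates form a planar SRBM, and
\[
\tilde Z_3(s)=x_3+W_3(s)+\mu_3s+r_{31}L_1(s)+r_{32}L_2(s).
\]
We construct $W_3$ as a linear combination of $W_1,W_2$ plus a Brownian motion, of variance $\sigma^2>0$, which is independent of the planar system. Let $\mathsf P_s$ and $\tilde{\mathsf P}_s$ be the semigroups of $Z$ and $\tilde Z$. Put $f_t(x)=e^{\ip{\theta^0+tc}x}$ and $b_0=\sigma^2c_3^2\delta^2/4$. Integrating out the independent Brownian motion gives
\[
|\tilde{\mathsf P}_sf_t|\le e^{-2b_0s}\,\tilde{\mathsf P}_sf_{\Re t},\qquad|\Im t|>\delta .
\]

Choose a small vector $n=(n_1,n_2,0)$ with $n_1,n_2,\gamma_1(n),\gamma_2(n)>0$, and then $\ep\ll|n|$. Let $\bar\tau,\bar p^1,\bar p^2$ be the translates of $\tau,p^1,p^2$ by $-n+c_3(\Re t-t_0)e_3$. Then $\psi\le b_0$ at these three points, and $f_{\Re t}\le e^{\ip{\bar\tau}x}$ on $\R_+^2\times\R$. The numbers $\gamma_1(\bar p^1)$, $\gamma_2(\bar p^1)$ and $\gamma_2(\bar p^2)$ are negative. Put
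\[
\tilde V=e^{\ip{\bar\tau}x}+C_2e^{\ip{\bar p^2}x}+C_1e^{\ip{\bar p^1}x} .
\]
We have $\ip{\bar p^j}x\le\ip{\bar\tau}x$, with equality when $x_j=0$. Taking first $C_2$ and then $C_1$ large, we get $D_2\tilde V\le0$ on $\{x_2=0\}$ and $D_1\tilde V\le0$ on $\{x_1=0\}$. Since also $\A\tilde V\le b_0\tilde V$, It\^o's formula gives $\tilde{\mathsf P}_s\tilde V\le e^{b_0s}\tilde V$. Therefore
\begin{equation}\label{decay}
|\tilde{\mathsf P}_sf_t(x)|\le Ce^{-b_0s}e^{\ip{\bar\tau}x}.
\end{equation}
If $\Re t<t_0$, then $\bar\tau<\tau$, so $\Pi(\tilde{\mathsf P}_sf_t)\to0$. By stationarity,
\[
\ph(\theta^0+tc)=\Pi(f_t)=\sum_{l\ge0}\Pi\big((\mathsf P_1-\tilde{\mathsf P}_1)\tilde{\mathsf P}_lf_t\big).
\]
By (F1), $Z$ and $\tilde Z$ can be coupled so as to agree until they hit $\{x_3=0\}$. By (F2), this happens before time $1$ with probability $O(e^{-c_0x_3^2})$, and their displacements over $[0,1]$ have Gaussian tails. By \eqref{decay} and the Cauchy--Schwarz inequality, the term of index $l$ is at most
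\[
Ce^{-b_0l}\int e^{\ip{\bar\tau}x-c_0x_3^2}\dd\Pi .
\]
This integral is bounded for $|\Re t-t_0|<\ep$, by Proposition~\ref{domain}. The series thus provides the continuation.
\end{proof}

\subsection{Tails and positivity of the periodic function}

Near a real point $\theta^*$ satisfying \eqref{star} we have
\begin{equation}\label{localphi}
\ph(\theta)=\mathcal K(\theta)g_3(\tau_3-\theta_3)+H(\theta),
\end{equation}
with $\mathcal K,H$ holomorphic. If $\psi(\theta^*)\neq0$, this follows from \eqref{main} and Proposition~\ref{edge}, with $\mathcal K=-(\gamma_1X_1+\gamma_2X_2)/\psi$. If $\psi(\theta^*)=0$, we first represent $\ph$ by Cauchy's formula in $\theta_1$, on a small circle where $\psi\ne0$. The value $\mathcal K(\theta^*)$ is unambiguous, because $g_3$ is singular at $0$. It is real analytic in $(\theta_1^*,\theta_2^*)$. It is positive for $\theta^*$ close to $\tau$, since there $\gamma_1,\gamma_2>0>\psi$.

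\begin{lem}\label{tail}
Under \eqref{star},
\[
e^{t_0r}\,\mathbf E\big[e^{\ip{\theta^0}Z};\ \ip cZ>r\big]=I(r/c_3)+O(e^{-c_0r}),
\]
where $I$ is the integral \eqref{I} with $g=g_3$, $\phi(z)=z$ and $K(z)=\mathcal K(\theta^*-zc/c_3)/(c_3t_0-z)$.
\end{lem}

\begin{proof}
The expectation is monotone in $r$. It therefore lies between its averages over $[r,r+h]$ and over $[r-h,r]$. These averages are
\[
\frac1{2\pi\ii}\int\ph(\theta^0+tc)\,\frac{e^{-tr}}t\cdot\frac{1-e^{\mp th}}{\pm th}\dd t,
\]
taken along a vertical line with $0<\Re t<t_0$. Put $z=c_3(t_0-t)$. By \eqref{localphi}, Proposition~\ref{structure} and Lemma~\ref{highfreq}, the line can be replaced by a short path $\mathcal H$ and two half-lines on which $\Re t=t_0+\ep$ and $\ph$ is bounded. The half-lines contribute $O(h^{-1}e^{-(t_0+\ep)r})$.

On $\mathcal H$ the last fraction is $1+O(h)$. We may let $\mathcal H$ pass at distance $1/r$ from $0$, and then $|g_3|\le e^{C\log^2r}$ on it. The part $H$ of \eqref{localphi} is exponentially negligible, as before. The choice $h=e^{-\ep r/2}$ finishes the proof.
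\end{proof}

\begin{lem}\label{positive}
If $m=0$, the function $a$ of Lemma~\ref{hankel} is strictly positive.
\end{lem}

\begin{proof}
By symmetry let $k=3$. Apply Lemma~\ref{tail} with $c=e_3$, $t_0=\tau_3$ and $\theta^*$ close to $\tau$. Then $K(0)>0$ and $I(r)\ge-Ce^{-c_0r}$.

Suppose that $a$ has a zero $r_0$. Its order $d\ge1$ is finite. Let $r_l=\lambda^lr_0$ and evaluate \eqref{watson} at $r=r_l+y\sqrt{r_l}$, for fixed real $y$. We use $a(\lambda r)=\lambda^\kappa a(r)$ and Taylor's formula at $r_0$. For $n\le d$,
\[
r^ja^{(n)}(r)=C'\,r_l^{\kappa-d/2+j-n/2}\big(\partial_y^n\,y^d+o(1)\big),\qquad l\to\infty,
\]
with a constant $C'\neq0$ independent of $j$ and $n$. For $n>d$ and $2j\le n$, the left-hand side is $O(r_l^{\kappa-n/2})$. Only the terms with $n=2j\le d$ survive, and
\[
r_l^{d/2-\kappa}\,I(r_l+y\sqrt{r_l})\longrightarrow C'K(0)\sum_j\frac{(-\varpi)^j}{j!}\,\partial_y^{2j}\,y^d .
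\]
Since $\varpi>0$, the sum is a rescaled Hermite polynomial of degree $d$. It has $d$ simple real zeros, so it changes sign. This contradicts the lower bound on $I$. Thus $a$ never vanishes. Then $I\sim K(0)a$, so $a$ is positive.
\end{proof}

We now know that $I(r)=(K(0)+o(1))a(r)$ for every value of $m$.

\begin{proof}[Proof of Theorem~\ref{thmmain}\,(2)]
Let $k=3$. Lemma~\ref{tail} with $c=e_3$ and $t_0=\tau_3$ gives
\[
\mathcal K(\theta^*)=\lim_{r\to\infty}\frac{\tau_3\,e^{\tau_3r}}{a_3(r)}\,\mathbf E\big[e^{\theta_1^*Z_1+\theta_2^*Z_2};\ Z_3>r\big].
\]
So $\mathcal K(\theta^*)$ is non-negative, and non-decreasing in $\theta^*_1$ and $\theta^*_2$. If it vanished at one point, it would vanish on a quadrant, and by analyticity everywhere. Hence it is positive. It remains to apply Lemma~\ref{tail} with $\theta^0=0$ and $t_0=\tau_3/c_3$.
\end{proof}

\section{Asymptotic expansion of the density}\label{sec:density}

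\subsection{The density as a sum of three integrals}

We begin as in \cite{FK}, by removing one integration with the residue theorem. Let $\theta^0$ be real and close to $\tau$. For $\Re\theta=\theta^0$ we have
\[
\Re\psi(\theta)=\psi(\theta^0)-\tfrac12\ip{\Im\theta}{\Sigma\,\Im\theta}<0 .
\]
Write $\theta'=(\theta_2,\theta_3)$. By continuity from the real case, $\psi(\cdot,\theta')$ has exactly one root $\Theta^+(\theta')$ to the right of the line $\Re\theta_1=\theta_1^0$. At this root $\psi(\Re\theta)=\frac12\ip{\Im\theta}{\Sigma\,\Im\theta}\ge c_0|\Im\theta'|^2$. Hence
\begin{equation}\label{root}
\Re\Theta^+(\theta')\ge\Theta^+(\Re\theta')+c_0\min(|\Im\theta'|,|\Im\theta'|^2).
\end{equation}
In particular the two roots stay apart, and $\partial_1\psi$ is bounded away from $0$ at $\Theta^+$.

Take $\theta^0<\tau$. By \eqref{main}, $e^{\ip{\theta^0}x}\pi(x)$ is the sum of the inverse Fourier transforms of the bounded functions $-\gamma_i\ph_i/\psi$, in the sense of distributions. In the term of index $i$ we invert in $\theta_i$ first, closing the contour to the right. For $x>0$ this gives $\pi=J_1+J_2+J_3$, with
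\begin{equation}\label{J}
J_1(x)=\frac1{(2\pi\ii)^2}\iint\ph_1(\theta')\,\frac{\gamma_1}{\partial_1\psi}(\Theta^+,\theta')\,e^{-x_1\Theta^+-x_2\theta_2-x_3\theta_3}\dd\theta_2\dd\theta_3
\end{equation}
and cyclically. By \eqref{root} the integral converges absolutely, so $\pi$ has a continuous version in the open octant. The integral does not depend on $\theta^0$. Letting $\theta^0\to\tau$ we find
\begin{equation}\label{crude}
|J_i(x)|\le e^{-\ip{q^i}x+o(|x|)}
\end{equation}
in closed subcones of the open octant.

\subsection{Shifting the contours}

\begin{proof}[Proof of Theorem~\ref{thmmain}\,(1), (3) and (4)]
By \eqref{crude}, the indices outside $\mathcal I$ are exponentially negligible. Suppose that $1\in\mathcal I$, so that $d_1x^0_1\le d_jx^0_j$ for $j=2,3$. Let $n=\nabla\psi(q^1)$, which has $n_1>0$, and put $y=x-(x_1/n_1)n$. Strict convexity gives $\ip n{q^j-q^1}<0$, that is $n_jd_j<n_1d_1$. Hence $y_2,y_3\ge c_0|x|$ in a conic neighborhood of $x^0$. Note that $\ell_1(x)=y_2+y_3/\lambda_1$.

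In the variables $z=(z_2,z_3)$, the exponential in \eqref{J} is $e^{-\ip{q^1}x+\Phi(z)}$, where
\[
\Phi(z)=y_2z_2+y_3z_3+O(|x||z|^2).
\]
Apply this expansion at $\Re z$ and use \eqref{root}. For $-\delta_0\le\Re z_j\le\ep$, with $\delta_0$ small and fixed,
\[
\Re\Phi(z)\le|x|\big(C\ep-c_0\min(|z|,|z|^2)\big).
\]
Take $\delta$ small and $\ep\ll\delta^2$. Then the parts of a contour which lie in this region and on which $|z|\ge\delta$ contribute $O(e^{-c_0|x|})$ to $e^{\ip{q^1}x}J_1$. We call them negligible.

Let $F=f_1^{-1}$. As $F''(0)>0$, we have $\Re F(z_2)\le F(\Re z_2)$ for small $z_2$. Choose $\delta'=C\delta\ge\delta$ such that $|F(z_2)|<\delta'/2$ for $|z_2|\le2\delta$. Integrate on the lines $\Re z_j=\ep_j\in(0,\ep)$, with $F(\ep_2)<\ep_3$. We may keep only the segments $|\Im z_2|\le\delta$ and $|\Im z_3|\le\delta'$. On them we insert \eqref{faceeq}, and treat its terms separately.

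The term containing $g_3$ is holomorphic in $z_2$ on the rectangle $[-\delta,\ep_2]+\ii[-\delta,\delta]$, because there $\Re F(z_2)<\ep_3$. We move the $z_2$-segment onto the three other sides. This term is therefore negligible.

The remaining terms are meromorphic in $z_3$ on the rectangle $[-\delta',\ep_3]+\ii[-\delta',\delta']$, with a single pole at $z_3=F(z_2)$. We move the $z_3$-segment in the same way, and only the residue is left. The part of the residue which contains $H$ is holomorphic in $z_2$, hence negligible. We obtain
\[
e^{\ip{q^1}x}J_1(x)=\frac1{2\pi\ii}\int_{\ep_2-\ii\delta}^{\ep_2+\ii\delta}g_2(z)K(z)e^{\Phi(z,F(z))}\dd z+O(e^{-c_0|x|}),
\]
where $K$ is holomorphic and
\[
K(0)=\frac{A_2\,\gamma_1(q^1)}{E(0)\,n_1}>0,
\]
since $\gamma_1(q^1)=s_1+d_1$. Two negligible horizontal segments complete the contour to a path $\mathcal H$. Finally $\Phi(z,F(z))=\ell_1(x)\phi(z)$, where $\phi(z)=z+O(z^2)$ depends on $x$ only through $x/|x|$.

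The integral is thus $I(\ell_1(x))$, and Lemmas~\ref{hankel} and~\ref{positive} give \eqref{density} with $C_1=K(0)$, together with the form of $a_k$. For $m=0$, the function $r^ja^{(n)}(r)$ is $r^{\kappa+j-n}$ times a $\Lambda$-periodic function of $\log r$. So \eqref{watson} is the full expansion announced in (3).
\end{proof}

\subsection{Dependence on the parameters}

\begin{lem}\label{continuity}
Consider a convergent sequence of spiral parameters, with spiral limit, whose vectors $\tau$ converge to that of the limit. In the coordinate $\xi$, the functions $N,h$ of \eqref{turn} converge to those of the limit uniformly on a fixed disc. The functions $g$ converge locally uniformly near a fixed interval $(0,\ep)$.
\end{lem}

\begin{proof}
The inequalities used in Lemma~\ref{lyap} are strict. So a function $V$ built for the limit, with $t<1$, works for all nearby parameters. Differentiating \eqref{main} at $0$ gives $\nu_i(F_i)=-(R^{-1}\mu)_i$. Hence the bound \eqref{moments} is uniform along the sequence, and the masses of the $\nu_i$ converge.

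Let $(Z^n,L^n)$ be the stationary processes, with reflection matrices $R_n\to R$. The term $(R_n-R)L^n$ tends to $0$ in probability, locally uniformly in time, and we include it in the driving process. By the invariance principle of \cite{Wil} the pairs are tight, and every limit point is an SRBM with the limiting parameters. It is stationary, hence unique in law. By Fatou's lemma, $\nu_i(f)\le\liminf\nu_i^n(f)$ for bounded continuous $f\ge0$. Since the masses converge, $\nu_i^n\to\nu_i$ weakly.

The functions $\ph_i$ therefore converge locally uniformly on $\Re\theta<\tau$, and are uniformly bounded on each set $\Re\theta\le\theta^0<\tau$. The functions $g,N,h$ were obtained from them, and from explicit functions continuous in the parameters, by the integral \eqref{cauchy} and finitely many algebraic operations and compositions. The same contour $\Gamma$ and the same reflections can be used for all nearby parameters. The Koenigs coordinate also depends continuously on $f$. The lemma follows by dominated convergence.
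\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmosc}]
The numbers $A_k$, $B_k$ and $\lambda$ are continuous in $b\ge1$, and $B_k=0$ at $b=1$. So $\kappa$ is continuous for $b>1$ and tends to $+\infty$ as $b\downarrow1$. This is the first assertion.

Take $g=g_3$, and consider non-resonant spiral parameters near $\mathfrak d_{\rho,1}$. By Lemma~\ref{face},
\[
N(\xi)=N^*(\xi)\prod_{j=1}^3(\xi+\delta_j),
\]
where $N^*$ has no zero in a fixed disc. The numbers $\delta_j>0$ are continuous in the parameters and tend to $0$ at $\mathfrak d_{\rho,1}$. Call $\Lambda^{-1}\log\delta_j\in\R/\Z$ the \emph{phases}.

\smallskip
\noindent\emph{Claim.} There is a set $\mathcal E\subset\R/\Z$ of at most three points with the following property. If a sequence of such parameters tends to $\mathfrak d_{\rho,1}$, and $P_3$ is constant for each of them, then all limit points of the phases lie in $\mathcal E$.

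\smallskip
Here $T>1$, so $C_0=0$, and \eqref{turn} has a unique solution $H$ holomorphic at $0$. It is the fixed point of $H\mapsto N(\xi/\lambda)H(\xi/\lambda)-h(\xi/\lambda)$, which is a uniform contraction on a fixed disc. Let $M^*$ be the product \eqref{M} formed with $N^*/N^*(0)$, and put $Y=(g-H)/M^*$. By Lemma~\ref{continuity}, $Y$ converges near $(0,\ep)$ to the corresponding function $Y_0$ of $\mathfrak d_{\rho,1}$. By Proposition~\ref{structure}, $Y_0>0$ on this interval, and
\[
Y(\xi)=\xi^{-\chi}Q(\log\xi)\prod_{j=1}^3\prod_{l\ge1}\Big(1+\frac\xi{\lambda^l\delta_j}\Big).
\]
If $P_3$ is constant, then $Q$ is constant by Lemma~\ref{hankel}, and
\[
\frac{\mathrm d^2}{\mathrm dy^2}\log Y(e^y)=\frac14\sum_{j=1}^3\sum_{l\ge1}\cosh^{-2}\frac{y-\log\delta_j-l\Lambda}2 .
\]
Pass to a subsequence along which the phases tend to $\vartheta_1,\vartheta_2,\vartheta_3$. Since $\log\delta_j\to-\infty$, we get, with the limiting value of $\Lambda$,
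\[
\frac{\mathrm d^2}{\mathrm dy^2}\log Y_0(e^y)=\frac14\sum_{j=1}^3\sum_{l\in\Z}\cosh^{-2}\frac{y-(\vartheta_j+l)\Lambda}2 .
\]
The right-hand side is meromorphic in $y$, and the real parts of its poles are the numbers $(\vartheta_j+l)\Lambda$. The left-hand side does not depend on the sequence. So neither does the set $\{\vartheta_1,\vartheta_2,\vartheta_3\}$, and the claim is proved.

\smallskip
As $b\downarrow1$, the quantity $\Lambda^{-1}\log\delta_1$ tends continuously to $-\infty$. Fix $\vartheta\notin\mathcal E$, and choose $b_n\downarrow1$ such that the first phase of $\mathfrak d_{\rho,b_n}$ equals $\vartheta$. Suppose that, for infinitely many $n$, the point $\mathfrak d_{\rho,b_n}$ is a limit of parameters with constant $P_3$. A diagonal choice then contradicts the claim. Hence for large $n$ the function $P_3$ is non-constant on a whole neighborhood of $\mathfrak d_{\rho,b_n}$. The last assertion follows from Theorem~\ref{thmmain}\,(2) and (3).
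\end{proof}

\subsection{Concluding remarks}

Adding independent one-dimensional coordinates to the above examples shows that \eqref{classical} fails in every dimension $d\ge3$. A linear change of variables transfers the results to trihedral cones.

Theorem~\ref{thmmain} does not classify all stable SRBMs in the octant. It leaves out the parameters outside Definition~\ref{def}, in particular those which satisfy all its conditions except $\psi(\tau)<0$. For spiral parameters it does not treat the density in directions tending to the boundary, or the tails when several indices maximize $c_k/\tau_k$. Finally, we expect $P_k$ to be non-constant for generic spiral parameters, but have proved this only on the open sets of Theorem~\ref{thmosc}.

\begin{thebibliography}{99}

\bibitem{BF} F. Baccelli and G. Fayolle. Analysis of models reducible to a class of diffusion processes in the positive quarter plane. \emph{SIAM J. Appl. Math.} 47 (1987).

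\bibitem{BE} A. Bernard and A. El Kharroubi. R\'egulations d\'eterministes et stochastiques dans le premier ``orthant'' de $\R^n$. \emph{Stochastics Stochastics Rep.} 34 (1991).

\bibitem{BDH} M. Bramson, J. G. Dai and J. M. Harrison. Positive recurrence of reflecting Brownian motion in three dimensions. \emph{Ann. Appl. Probab.} 20 (2010).

\bibitem{dB} N. G. de Bruijn. On Mahler's partition problem. \emph{Indag. Math.} 10 (1948).

\bibitem{DH} J. G. Dai and J. M. Harrison. Reflected Brownian motion in an orthant: numerical methods for steady-state analysis. \emph{Ann. Appl. Probab.} 2 (1992).

\bibitem{DM} J. G. Dai and M. Miyazawa. Reflecting Brownian motion in two dimensions: exact asymptotics for the stationary distribution. \emph{Stoch. Syst.} 1 (2011).

\bibitem{DR} P. Dupuis and K. Ramanan. A time-reversed representation for the tail probabilities of stationary reflected Brownian motion. \emph{Stochastic Process. Appl.} 98 (2002).

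\bibitem{EBY} A. El Kharroubi, A. Ben Tahar and A. Yaacoubi. Sur la r\'ecurrence positive du mouvement brownien r\'efl\'echi dans l'orthant positif de $\R^n$. \emph{Stochastics Stochastics Rep.} 68 (2000).

\bibitem{FIM} G. Fayolle, R. Iasnogorodski and V. Malyshev. \emph{Random Walks in the Quarter-Plane}. Springer, 1999.

\bibitem{FM} R. D. Foley and D. R. McDonald. Rare events in a polling system: rays and spirals. arXiv:2401.03576.

\bibitem{Fgreen} S. Franceschi. Green's functions with oblique Neumann boundary conditions in the quadrant. \emph{J. Theoret. Probab.} 34 (2021).

\bibitem{Fsurvey} S. Franceschi. How to study reflected Brownian motion in a quadrant via kernel functional equations? A short survey. arXiv:2606.06187.

\bibitem{FK} S. Franceschi and I. Kourkova. Asymptotic expansion of stationary distribution for reflected Brownian motion in the quarter plane via analytic approach. \emph{Stoch. Syst.} 7 (2017).

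\bibitem{FR} S. Franceschi and K. Raschel. Integral expression for the stationary distribution of reflected Brownian motion in a wedge. \emph{Bernoulli} 25 (2019).

\bibitem{HW} J. M. Harrison and R. J. Williams. Brownian models of open queueing networks with homogeneous customer populations. \emph{Stochastics} 22 (1987).

\bibitem{LH} Z. Liang and J. J. Hasenbein. Optimal paths in large deviations of symmetric reflected Brownian motion in the octant. \emph{Stoch. Syst.} 3 (2013).

\bibitem{Maj} K. Majewski. Large deviations of the steady-state distribution of reflected processes with applications to queueing systems. \emph{Queueing Syst.} 29 (1998).

\bibitem{Mal} V. A. Malyshev. Asymptotic behavior of the stationary probabilities for two-dimensional positive random walks. \emph{Siberian Math. J.} 14 (1973).

\bibitem{Mz} G. D. Malyuzhinets. Excitation, reflection and emission of surface waves from a wedge with given face impedances. \emph{Soviet Phys. Dokl.} 3 (1958).

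\bibitem{MK} M. Miyazawa and M. Kobayashi. Conjectures on tail asymptotics of the marginal stationary distribution for a multidimensional SRBM. \emph{Queueing Syst.} 68 (2011).

\bibitem{Od} A. M. Odlyzko. Periodic oscillations of coefficients of power series that satisfy functional equations. \emph{Adv. Math.} 44 (1982).

\bibitem{Ru} S. N. M. Ruijsenaars. First order analytic difference equations and integrable quantum systems. \emph{J. Math. Phys.} 38 (1997).

\bibitem{TW} L. M. Taylor and R. J. Williams. Existence and uniqueness of semimartingale reflecting Brownian motions in an orthant. \emph{Probab. Theory Related Fields} 96 (1993).

\bibitem{Wil} R. J. Williams. An invariance principle for semimartingale reflecting Brownian motions in an orthant. \emph{Queueing Syst.} 30 (1998).

\end{thebibliography}
\end{document}
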